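\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Cr}{C^*_r}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[On invariant subalgebras of simple group C*-algebras]{On invariant C*-subalgebras of simple reduced group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countable C*-simple group. The C*-ISR problem asks whether every conjugation-invariant unital C*-subalgebra $A\subset \Cr(\Gamma)$ equals $\Cr(N)$ for a normal subgroup $N$. We prove this for every $\Gamma$ when $A$ is simple or is generated by elements of $\C\Gamma$. We prove it for every $A$ when $\Gamma$ is finitely generated and just-infinite, or is a free Burnside group of large odd exponent. The general problem is reduced to the simplicity of $A$, which we leave open. We also solve a problem of Dudko--Jiang for all groups without non-trivial elementary amenable normal subgroups: the regular character is a product of two non-regular characters if and only if two non-trivial normal subgroups intersect trivially.
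\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. Let $\Cr(\Gamma)$ be its reduced C*-algebra, with canonical unitaries $u_g$ and canonical trace $\tau$. The group is \emph{C*-simple} if $\Cr(\Gamma)$ is simple. We write $\sigma_g(x)=u_gxu_g^*$ and
$$
\supp x=\{g\in\Gamma\mid \tau(u_g^*x)\neq0\}\qquad(x\in\Cr(\Gamma)).
$$

All C*-subalgebras $A\subset\Cr(\Gamma)$ in this paper contain the unit. We call $A$ \emph{invariant} if $\sigma_g(A)=A$ for all $g\in\Gamma$. The supports of the elements of an invariant $A$ generate a normal subgroup $N_A$, and $A\subset\Cr(N_A)$. Following Amrutam--Jiang \cite{AJ25}, $\Gamma$ has the \emph{C*-ISR property} if equality holds for every invariant $A$.

Kalantar--Panagopoulos \cite{KP23} proved the von Neumann algebraic analogue of this property for higher rank lattices. It was then established for many other groups, among them negatively curved groups \cite{AJ23,CDS23} and groups with few characters \cite{DJ24}.

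Less is known for C*-algebras. In \cite{AJ25}, the C*-ISR property was proved for a class of torsion-free negatively curved groups with the approximation property. The groups $\mathrm{PSL}_n(\mathbb Z)$ were treated in \cite{Am26}, and an approach through selflessness was developed in \cite{AKP26}.

It was also shown in \cite{AJ25} that an infinite group with the C*-ISR property is either C*-simple, or simple and amenable. This leaves the problem of whether every C*-simple group has the property. Our main result gives three criteria. The first two put no further condition on the group.

\begin{letterthm}\label{thmA}
Let $\Gamma$ be a countable C*-simple group and let $A\subset\Cr(\Gamma)$ be an invariant C*-subalgebra. Put $N=N_A$. Assume one of the following:
\begin{itemize}
\item[(1)] $A$ is simple;
\item[(2)] $A$ is generated by elements $y$ for which the group $\langle\supp y\rangle$ is finitely generated;
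\item[(3)] every subgroup of $N$ that contains an $N$-conjugate of each finite subset of $N$ is C*-simple.
\end{itemize}
Then $A=\Cr(N)$.
\end{letterthm}

\begin{lettercor}\label{corB}
Let $\Gamma$ be a countable C*-simple group.
\begin{itemize}
\item[(1)] For every $Y\subset\C\Gamma$, the unital C*-algebra generated by the conjugates of $Y$ is $\Cr(N)$, where $N$ is the normal closure of $\bigcup_{y\in Y}\supp y$.
\item[(2)] If every normal subgroup of $\Gamma$ is finitely generated, then $\Gamma$ has the C*-ISR property.
\item[(3)] If every non-amenable subgroup of $\Gamma$ is C*-simple, then $\Gamma$ has the C*-ISR property.
\end{itemize}
\end{lettercor}

Part (2) covers all finitely generated C*-simple groups that are simple or just-infinite, for instance Thompson's group $V$ \cite{LM18} and the Tarski monsters \cite{KK17}. Part (3) covers the non-cyclic free Burnside groups of large odd exponent, whose non-cyclic subgroups are C*-simple \cite[Section 6]{BKKO17}. No approximation property and no free subgroup is needed.

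The plan of the proof resembles that of Zhou's work on invariant subalgebras of noncommutative Poisson boundaries \cite[Section 3]{Zh26}. There, a single Fourier coefficient is isolated by compressing with elements of the subalgebra. This attaches a support projection and a unitary phase to each group element. Invariance makes the supports trivial, and the phases are removed by passing to pairs of boundary points. We take similar steps, but use no theorem from \cite{Zh26}. Our compressions are those of Elliott, Kishimoto and Olesen--Pedersen \cite{El80,Ki81,OP82}, our supports are ideals of $A$, and our phases are unitaries commuting with $A$.

When $A$ is simple, the supports are automatically trivial and only the phases remain.

\begin{letterthm}\label{thmC}
Let $\Gamma$ be a countable C*-simple group. If an invariant C*-subalgebra $A\subset\Cr(\Gamma)$ is simple, then $A=\Cr(N_A)$.
\end{letterthm}

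As in \cite{CD20,CDS23,DJ24}, the phases give two characters whose product is the regular character $\delta_e$. Here a \emph{character} is a normalized, conjugation-invariant, positive definite function. For a character $\phi$, let $N_\phi$ be the normal subgroup generated by $\{g\mid\phi(g)\neq0\}$.

Dudko--Jiang \cite{DJ24} call the regular character \emph{non-factorizable} if $\phi\psi=\delta_e$ forces $\phi=\delta_e$ or $\psi=\delta_e$. They observed that this fails when two non-trivial normal subgroups intersect trivially, and expected it to be prevalent in the absence of this obstruction. They verified it for several classes of groups, using classifications of characters. The following theorem needs no classification.

\begin{letterthm}\label{thmD}
Let $\Gamma$ be a countable group and let $\phi,\psi$ be characters with $\phi\psi=\delta_e$. Then $N_\phi\cap N_\psi$ is elementary amenable.

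Consequently, if $\Gamma$ has no non-trivial elementary amenable normal subgroup, then its regular character is non-factorizable if and only if any two non-trivial normal subgroups intersect non-trivially.
\end{letterthm}

The proof passes to pairs of conjugates, and shows that a definite proportion of their quotients commute. The hypothesis in the second statement cannot be dropped; see Remark~\ref{rem:sharp}.

When $A$ is not simple, we study the stabilizer of a maximal ideal.

\begin{letterthm}\label{thmE}
Let $\Gamma$ be a countable C*-simple group, let $A\subset\Cr(\Gamma)$ be an invariant C*-subalgebra, and put $N=N_A$. Let $J$ be a maximal ideal of $A$ and let $H=\{g\in N\mid\sigma_g(J)=J\}$.
\begin{itemize}
\item[(1)] $H$ contains an $N$-conjugate of each finite subset of $N$.
\item[(2)] If $y\in A$ and $\langle\supp y\rangle$ is finitely generated, then $\supp y\subset H$.
\item[(3)] If $J\neq0$, then $H$ is not C*-simple.
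\end{itemize}
\end{letterthm}

For (2), we convolve probability measures carried by intersections of conjugates of $H$, and obtain a single measure that contradicts Powers averaging.

We do not solve the C*-ISR problem for every C*-simple group. By Theorem~\ref{thmC}, it is equivalent to the following question.

\begin{question}
Let $\Gamma$ be a countable C*-simple group. Is every invariant C*-subalgebra of $\Cr(\Gamma)$ simple?
\end{question}

\section{Factorizations of the regular character}

In this section, $\Gamma$ is any countable group and $\phi,\psi$ are characters with $\phi\psi=\delta_e$. We write $g^\Gamma$ for the conjugacy class of $g$, and $[z,y]=z^{-1}yzy^{-1}$. Fix $h,k\in\Gamma$ such that
$$
c=|\phi(h)\psi(k)|^4>0.
$$

\begin{lemma}\label{lem:commute}
Let $h_1,\dots,h_m\in h^\Gamma$ and $k_1,\dots,k_n\in k^\Gamma$. The proportion of quadruples $(a,b,i,j)$ for which $h_a^{-1}h_b$ commutes with $k_i^{-1}k_j$ is at least $c$.
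\end{lemma}

\begin{proof}
Let $\chi$ be a character. Write $\chi=\operatorname{tr}\circ\pi$, where $\pi$ is a unitary representation in a tracial von Neumann algebra. In the corresponding $L^2$-space,
$$
\chi([z,y])=\langle\Ad\pi(y)(\pi(z)),\pi(z)\rangle=\langle\Ad\pi(z^{-1})(\pi(y)),\pi(y)\rangle.
$$
Split off the scalar parts of $\pi(z)$ and $\pi(y)$. This shows that the functions
$$
y\mapsto\chi([z,y])-|\chi(z)|^2
\qquad\text{and}\qquad
z\mapsto\chi([z,y])-|\chi(y)|^2
$$
are positive definite, for fixed $z$ and for fixed $y$ respectively.

Now let $a,b,i,j$ be independent and uniform, and put $z=h_a^{-1}h_b$ and $y=k_i^{-1}k_j$. A positive definite function has non-negative expectation at $z$ and at $y$. Moreover, products of positive definite functions are positive definite. Averaging over $y$ for fixed $z$, and then over $z$ for fixed $y$, we obtain
\begin{align*}
\mathbb P([z,y]=e)
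&=\E\bigl[\phi([z,y])\,\psi([z,y])\bigr]\\
&\geq\E\bigl[|\phi(z)|^2\,\psi([z,y])\bigr]
\geq\E\bigl[|\phi(z)|^2\bigr]\,\E\bigl[|\psi(y)|^2\bigr].
\end{align*}
If $\pi$ is the representation associated with $\phi$, then
$$
\E[\phi(z)]=\Bigl\|\frac1m\sum_a\pi(h_a)\Bigr\|_2^2\geq|\phi(h)|^2.
$$
Hence $\E[|\phi(z)|^2]\geq|\phi(h)|^4$. Likewise, $\E[|\psi(y)|^2]\geq|\psi(k)|^4$.
\end{proof}

For an ultrafilter $\omega$ on $h^\Gamma$, define the subgroup
$$
C_\omega=\{y\in\Gamma\mid\text{the map $h'\mapsto h'yh'^{-1}$ is constant on some set in $\omega$}\}.
$$

\begin{lemma}\label{lem:cosets}
For every $x\in\Gamma/C_\omega$, the set $k^\Gamma x$ has at most $1/c$ elements.
\end{lemma}

\begin{proof}
Since $k^\Gamma$ is conjugation-invariant, we may assume that $x=C_\omega$. Let $k_1,\dots,k_n\in k^\Gamma$ lie in distinct left cosets of $C_\omega$. For $i\neq j$, no level set of the map $h'\mapsto h'k_i^{-1}k_jh'^{-1}$ belongs to $\omega$, and so no finite union of such sets does.

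Given $m$, we can therefore choose $h_1,\dots,h_m\in h^\Gamma$ inductively so that each of these maps takes $m$ distinct values on them. Then $h_a^{-1}h_b$ commutes with $k_i^{-1}k_j$ only if $a=b$ or $i=j$. Lemma~\ref{lem:commute} gives $c\leq1/m+1/n$. Let $m\to\infty$.
\end{proof}

We use the following theorem of Trofimov \cite{Tr84}. Let a group $G$ act vertex-transitively on a connected locally finite graph, each element moving all vertices by a bounded distance. Then $G$ preserves a partition into finite sets, and the induced permutation group of the blocks is abelian. In particular, $[G,G]$ has finite orbits.

\begin{lemma}\label{lem:bounded}
Let $G$ be a group generated by a symmetric conjugation-invariant set $D$. Suppose that $G$ acts on a set $X$ with $\sup_{x\in X}|Dx|<\infty$. Then the image of $[G,G]$ in $\operatorname{Sym}(X)$ is locally finite.
\end{lemma}

\begin{proof}
Let $|Dx|\leq n$ for all $x$. Let $X^*$ be the ultrapower of $X$ along a free ultrafilter on $\mathbb N$. Among any $n+1$ elements of $D$, two agree at a given point of $X$. Hence the same is true in $X^*$, and $|D\xi|\leq n$ for all $\xi\in X^*$.

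Join $\xi$ to the other points of $D\xi$. Each $G$-orbit becomes a connected locally finite graph, on which $G$ acts by automorphisms because $D$ is conjugation-invariant. A product of $r$ elements of $D$ moves every vertex by at most $r$. By Trofimov's theorem, $[G,G]$ has finite orbits on $X^*$.

Let $L\leq[G,G]$ be finitely generated. Suppose that there are points $x_j\in X$ with $|Lx_j|\geq j$. In the Schreier graph of $L$, the ball of radius $r$ about $x_j$ has more than $r$ points once $j>r$. So $(x_j)_j\in X^*$ has an infinite $L$-orbit, which is impossible. Thus the $L$-orbits in $X$ have bounded size. Since $L$ has finitely many subgroups of each index, it acts on $X$ through a finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $M$ and $G$ be the normal closures of $h$ and $k$. We first show that $M\cap G$ is elementary amenable.

Let $X$ be the disjoint union of the sets $\Gamma/C_\omega$, where $\omega$ ranges over all ultrafilters on $h^\Gamma$ and on $(h^{-1})^\Gamma$. Put $D=k^\Gamma\cup(k^{-1})^\Gamma$. Lemma~\ref{lem:cosets} applies to $h^{\pm1}$ and $k^{\pm1}$ with the same constant, so $|Dx|\leq2/c$ for all $x\in X$. Let $G_0\lhd\Gamma$ be the kernel of the action $G\curvearrowright X$. By Lemma~\ref{lem:bounded}, $G/G_0$ is elementary amenable.

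Let $y\in G_0$, so that $y\in C_\omega$ for every $\omega$. Then the map $h'\mapsto h'yh'^{-1}$ has finite range on $h^\Gamma$. Indeed, otherwise some ultrafilter would contain the complement of each of its level sets. The same holds on $(h^{-1})^\Gamma$. Since $G_0$ is normal, induction on the length of a product of conjugates of $h^{\pm1}$ gives
\begin{equation}\label{eq:finite}
\bigl|\{z'yz'^{-1}\mid z'\in z^\Gamma\}\bigr|<\infty\qquad(y\in G_0,\ z\in M).
\end{equation}

Let $L\leq M\cap G_0$ be finitely generated, and apply \eqref{eq:finite} to its generators. We see that the $L$-conjugates of any $z\in L$ induce only finitely many automorphisms of $L$. Thus $L/Z(L)$ is finitely generated with finite conjugacy classes, and hence virtually abelian. It follows that $M\cap G_0$ is elementary amenable. So is $M\cap G$, because $(M\cap G)/(M\cap G_0)$ embeds in $G/G_0$.

Let $R$ be the largest elementary amenable normal subgroup of $\Gamma$. We have shown that $[h,k]\in M\cap G\subset R$ whenever $\phi(h)\psi(k)\neq0$. Therefore $N_\phi$ and $N_\psi$ commute modulo $R$. Their intersection has abelian image in $\Gamma/R$, and so is elementary amenable.

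Suppose now that $R$ is trivial. If $\phi,\psi\neq\delta_e$, then $N_\phi$ and $N_\psi$ are non-trivial normal subgroups with trivial intersection. Conversely, the indicator functions of two such subgroups are non-regular characters with product $\delta_e$.
\end{proof}

\begin{remark}\label{rem:sharp}
Every non-trivial normal subgroup of $A_5\wr\mathbb Z$ contains the base group, yet its regular character factorizes. Let $\chi_1$ and $\chi_2$ be the normalized permutation characters of $A_5$ on the cosets of $A_4$ and of a subgroup of order five. Then $\chi_1\chi_2=\delta_e$. The characters $\bigotimes_{\mathbb Z}\chi_1$ and $\bigotimes_{\mathbb Z}\chi_2$ of the base group, extended by zero, give the factorization.
\end{remark}

\section{The case of a simple subalgebra}

In this section and the next, $\Gamma$ is a countable C*-simple group and $A\subset\Cr(\Gamma)$ is an invariant C*-subalgebra, not yet assumed to be simple. We put
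$$
S=\bigcup_{a\in A}\supp a,\qquad N=N_A=\langle S\rangle.
$$
Ideals are closed and two-sided. We recall three facts.
\begin{itemize}
\item[(F1)] Normal subgroups of C*-simple groups are C*-simple, and C*-simple groups have no non-trivial amenable normal subgroup \cite{BKKO17}. In particular, $N$ is C*-simple.
\item[(F2)] (Powers averaging \cite{Ha16,Ke20}.) If $\Lambda$ is C*-simple, $x\in\Cr(\Lambda)$ and $\varepsilon>0$, there are $t_1,\dots,t_n\in\Lambda$ with
$$
\Bigl\|\frac1n\sum_{i=1}^n\sigma_{t_i}(x)-\tau(x)1\Bigr\|<\varepsilon.
$$
\item[(F3)] If $\Gamma$ has no non-trivial amenable normal subgroup, then every invariant von Neumann subalgebra of $L(\Gamma)$ is a factor \cite{AHO25}. In particular, $A''\subset L(\Gamma)$ is a factor.
\end{itemize}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(1)] The only $N$-invariant ideals of $A$ are $0$ and $A$.
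\item[(2)] A finite intersection of non-zero ideals of $A$ is non-zero.
\item[(3)] We have $\tau(ab)=\tau(a)\tau(b)$ for $a\in A$ and $b\in A'\cap L(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-zero $N$-invariant ideal contains a positive element of trace one. By (F2), it contains an invertible element. This proves (1).

By (F3), a non-zero ideal of $A$ is weakly dense in $A''$. So the product of two non-zero ideals is non-zero, which gives (2).

The trace-preserving conditional expectation onto $A''$ maps $b$ into the center of $A''$, and hence to $\tau(b)1$. This proves (3).
\end{proof}

An automorphism $\alpha$ of $A$ is \emph{properly outer} if $\|\alpha|_I-\Ad w\|=2$ for every non-zero $\alpha$-invariant ideal $I$ and every unitary multiplier $w$ of $I$ \cite{El80}. Since $A$ is separable, \cite[Lemma 7.1]{OP82} applies. It states that, given properly outer $\alpha_1,\dots,\alpha_n$, elements $a_1,\dots,a_n\in A$ and $\varepsilon>0$, there is a positive $d\in A$ of norm one with
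$$
\|d\,a_i\,\alpha_i(d)\|<\varepsilon\qquad(1\leq i\leq n).
$$

\begin{lemma}\label{lem:slice}
For every $g\in S$, there is a non-zero ideal $I_g$ of $A$ such that $\sigma_g(I)=I$ for every ideal $I\subset I_g$. If $A$ is simple, then $\sigma_g|_A$ is an inner automorphism of $A$.
\end{lemma}

\begin{proof}
We claim that $\sigma_g|_A$ is not properly outer. Suppose that it is. Choose $a\in A$ with $\gamma=\tau(au_g)\neq0$, and let $\varepsilon>0$. By (F2), there are $t_1,\dots,t_n\in\Gamma$ such that
$$
z=\frac1n\sum_i\sigma_{t_i}(au_g)=\frac1n\sum_ia_iu_{g_i}
$$
satisfies $\|z-\gamma1\|<\varepsilon$. Here $a_i=\sigma_{t_i}(a)\in A$ and $g_i=t_igt_i^{-1}$. Each $\sigma_{g_i}|_A$ is conjugate to $\sigma_g|_A$, and so is properly outer. With $d$ as above,
$$
\|dzd\|=\Bigl\|\frac1n\sum_id\,a_i\,\sigma_{g_i}(d)\,u_{g_i}\Bigr\|<\varepsilon.
$$
Thus $|\gamma|=\|\gamma d^2\|<2\varepsilon$ for every $\varepsilon>0$. This contradiction proves the claim.

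Hence there are a non-zero $\sigma_g$-invariant ideal $I_g$ and a unitary multiplier $w$ of $I_g$ with $\|\sigma_g|_{I_g}-\Ad w\|<2$. By \cite{KR67}, an automorphism at distance less than $2$ from the identity is the exponential of a bounded $*$-derivation. So
$$
\sigma_g|_{I_g}=\Ad w\circ\exp\delta
$$
for such a derivation $\delta$ of $I_g$. Both factors preserve every ideal of $I_g$. If $A$ is simple, then $I_g=A$, and $\delta$ is inner by Sakai's theorem \cite{Sa68}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Since $S$ generates $N$, Lemma~\ref{lem:slice} shows that $\sigma_g|_A$ is inner for every $g\in N$. We can therefore write
$$
u_g=a_gb_g\qquad(g\in N),
$$
with unitaries $a_g\in A$ and $b_g\in A'\cap\Cr(N)$. The center of $A$ is trivial, so $g\mapsto a_g$ and $g\mapsto b_g$ are projective representations of $N$. Consequently,
$$
\phi(g)=|\tau(a_g)|^2\qquad\text{and}\qquad\psi(g)=|\tau(b_g)|^2
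$$
are characters of $N$. By Lemma~\ref{lem:basic}(3), we have $\phi\psi=\delta_e$.

For $a\in A$, the same lemma gives $\tau(u_g^*a)=\tau(a_g^*a)\,\overline{\tau(b_g)}$. Hence $S=\{g\in N\mid\psi(g)\neq0\}$, and so $N_\psi=N$. Theorem~\ref{thmD}, applied to the group $N$, shows that $N_\phi$ is amenable. By (F1), it is trivial. Thus $\tau(a_k)=0$ for all $k\in N\setminus\{e\}$.

It follows that, for $g\in N$ and $k\in N\setminus\{e\}$,
$$
\tau(u_k^*b_g)=\overline{\tau(a_k)}\,\tau(b_k^*b_g)=0.
$$
So $b_g$ is a scalar, and $u_g\in A$. Therefore $A=\Cr(N)$.
\end{proof}

\section{The case of a non-simple subalgebra}

Fix a maximal ideal $J$ of $A$, and let $H$ be its stabilizer in $N$. Extending a state of $A/J$, we obtain a state $\varphi$ on $\Cr(N)$ that vanishes on $J$.

\begin{lemma}\label{lem:offdiag}
We have $\varphi(u_ga)=0$ for all $g\in N\setminus H$ and $a\in A$.
\end{lemma}

\begin{proof}
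By the Cauchy--Schwarz inequality, $\varphi(xq)=\varphi(qx)=0$ for $q\in J$ and $x\in\Cr(N)$. The maximal ideals $J$ and $\sigma_g^{-1}(J)$ are distinct. So we can write $1=q+r$ with $q\in J$ and $\sigma_g(r)\in J$. Then
$$
\varphi(u_ga)=\varphi(u_g\,qa)+\varphi(\sigma_g(r)\,u_ga)=0.\qedhere
$$
\end{proof}

The next lemma uses only that $N$ is C*-simple, that $H\leq N$, and that $\varphi$ is a state on $\Cr(N)$.

\begin{lemma}\label{lem:convolution}
Let $L\leq N$ be a subgroup, let $K\subset L\setminus\{e\}$ be finite, and let $c>0$. Assume that
\begin{equation}\label{eq:near}
\sum_{s\in K}|\varphi(u_{tst^{-1}})|\geq c
\qquad\text{for every $t\in N$ with $tLt^{-1}\not\subset H$.}
\end{equation}
Then $L\subset H$.
\end{lemma}

\begin{proof}
All probability measures below are finitely supported measures on $N$. For such a measure $m$ and for $s,t\in N$, put
$$
\alpha_s(m)=\langle u_s\sqrt m,\sqrt m\rangle=\sum_{x\in N}\sqrt{m(s^{-1}x)\,m(x)},
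\qquad
\theta_t(m)=\sum_{s\in K}\alpha_{tst^{-1}}(m).
$$
The function $\alpha_s$ is concave and invariant under right translation. It also satisfies $\alpha_s(gm)=\alpha_{g^{-1}sg}(m)$. The convolution $\nu*m$ is an average of right translates of $\nu$, and also an average of left translates of $m$. Hence
\begin{equation}\label{eq:concave}
\theta_t(\nu*m)\geq\theta_t(\nu),
\qquad
\theta_t(\nu*m)\geq\sum_{g\in N}\nu(g)\,\theta_{g^{-1}t}(m).
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{Let $H_1,\dots,H_n$ be $N$-conjugates of $H$, with intersection $G_n$. Let $T\subset N$ be a finite set such that $tLt^{-1}\not\subset G_n$ for all $t\in T$. Then there is a probability measure $m$ with $\theta_t(m)\geq c/2$ for all $t\in T$.}
\smallskip

We argue by induction on $n$. For $n=0$, we have $G_0=N$ and $T$ is empty. Let $n\geq1$, and put
$$
T_1=\{t\in T\mid tLt^{-1}\subset G_{n-1}\},\qquad T_2=T\setminus T_1.
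$$
If $H_n=gHg^{-1}$, then the state $\varphi_n=\varphi\circ\sigma_g^{-1}$ satisfies \eqref{eq:near} with $H_n$ in place of $H$. For $t\in T_1$, we have $tLt^{-1}\not\subset H_n$. Since $K\subset L$, we also have $tKt^{-1}\subset G_{n-1}$.

The restriction of $\varphi_n$ to $\Cr(G_{n-1})$ is a weak$^*$ limit of states of the form
$$
\varphi'=\sum_{l=1}^r\langle\,\cdot\,\xi_l,\xi_l\rangle,
$$
where the vectors $\xi_l\in\ell^2(G_{n-1})$ are finitely supported. For such a state, $\nu=\sum_l|\xi_l|^2$ is a probability measure on $G_{n-1}$. The Cauchy--Schwarz inequality gives $\alpha_s(\nu)\geq|\varphi'(u_s)|$ for $s\in G_{n-1}$. Choosing $\varphi'$ close enough to $\varphi_n$, we obtain a measure $\nu$ on $G_{n-1}$ with
$$
\theta_t(\nu)\geq c/2\qquad(t\in T_1).
$$

Now let $T'=\{g^{-1}t\mid\nu(g)>0,\ t\in T_2\}$. This set is finite. Since $\nu$ is carried by $G_{n-1}$, we have $t'Lt'^{-1}\not\subset G_{n-1}$ for all $t'\in T'$. By the induction hypothesis, there is $m'$ with $\theta_{t'}(m')\geq c/2$ for all $t'\in T'$. Put $m=\nu*m'$. The first inequality in \eqref{eq:concave} gives $\theta_t(m)\geq c/2$ on $T_1$, and the second gives it on $T_2$. This proves the claim.

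Suppose now that $L\not\subset H$. The element $x=\sum_{s\in K}u_s$ has trace zero. By (F2), there are $t_1,\dots,t_n\in N$ with
$$
\Bigl\|\frac1n\sum_i\sigma_{t_i}(x)\Bigr\|<\frac c2.
$$
The claim applies to $H_i=t_iHt_i^{-1}$ and $T=\{t_1,\dots,t_n\}$. For the resulting measure $m$,
$$
\Bigl\langle\frac1n\sum_i\sigma_{t_i}(x)\sqrt m,\sqrt m\Bigr\rangle
=\frac1n\sum_i\theta_{t_i}(m)\geq\frac c2.
$$
This is a contradiction, since $\sqrt m$ is a unit vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
(1) A finite set $F\subset N$ lies in the subgroup generated by some finite set $F_0\subset S$. By Lemmas~\ref{lem:slice} and~\ref{lem:basic}(2), the ideal $I=\bigcap_{g\in F_0}I_g$ is non-zero. By Lemma~\ref{lem:basic}(1), we have $\bigcap_{t\in N}\sigma_t^{-1}(J)=0$. So there is $t\in N$ such that the maximal ideal $J'=\sigma_t^{-1}(J)$ does not contain $I$.

Let $g\in F_0$. Then $J'+I_g=A$, and
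$$
\sigma_g(J')\cap I_g=\sigma_g(J'\cap I_g)=J'\cap I_g.
$$
Hence $\sigma_g(J')=\sigma_g(J')(J'+I_g)\subset J'$, and equality holds by maximality. Thus $F$ stabilizes $J'$, which means that $tFt^{-1}\subset H$.

(2) We may assume that $y\neq0$. Put $L=\langle\supp y\rangle$, and choose a non-empty finite set $F\subset\supp y$ that generates $L$. Let $\eta=\min_{k\in F}|\tau(u_k^*y)|>0$. Since $y\in\Cr(L)$, there is $y_0=\sum_g\gamma_gu_g\in\C L$ with $\|y-y_0\|<\eta/3$. In particular, $|\gamma_k|>2\eta/3$ for $k\in F$. Put
$$
K=(F^{-1}\supp y_0)\setminus\{e\}\subset L.
$$

Let $t\in N$ satisfy $tLt^{-1}\not\subset H$, and choose $k\in F$ with $tkt^{-1}\notin H$. Since $\sigma_t(y)\in A$, Lemma~\ref{lem:offdiag} gives $\varphi(\sigma_t(u_k^*y))=0$. Therefore
$$
\Bigl|\gamma_k+\sum_{s\in K}\gamma_{ks}\,\varphi(u_{tst^{-1}})\Bigr|
=|\varphi(\sigma_t(u_k^*y_0))|<\frac\eta3.
$$
All coefficients of $y_0$ are bounded by $\|y_0\|$, so \eqref{eq:near} holds with $c=\eta/(3\|y_0\|)$. By Lemma~\ref{lem:convolution}, $L\subset H$.

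(3) Let $E_H:\Cr(N)\to\Cr(H)$ be the canonical conditional expectation. By Lemma~\ref{lem:offdiag}, we have $\varphi=\varphi\circ E_H$. For $a\in J$ and $t\in H$, it follows that
$$
\varphi(\sigma_t(E_H(a)))=\varphi(\sigma_t(a))=0.
$$
If $H$ is C*-simple, then (F2) gives $\tau(a)=\tau(E_H(a))=0$ for all $a\in J$. Since $\tau$ is faithful, $J=0$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thmC}, it is enough to show that $A$ is simple under condition (2) or (3). Suppose that it is not. Since $A$ is unital, it has a non-zero maximal ideal $J$. By Theorem~\ref{thmE}(3), the stabilizer $H$ of $J$ in $N$ is not C*-simple.

Under condition (3), this contradicts Theorem~\ref{thmE}(1). Under condition (2), Theorem~\ref{thmE}(2) shows that $A$ is generated by elements of $\Cr(H)$. Then $H=N$, which is C*-simple by (F1). This is again a contradiction.
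\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Part (1) follows from Theorem~\ref{thmA}(2).

For the other parts, let $A$ be invariant and put $N=N_A$. We may assume that $N\neq\{e\}$. Let $H\leq N$ contain an $N$-conjugate of each finite subset of $N$.

In (2), $H$ contains a conjugate of a finite generating set of $N$. So $H=N$, which is C*-simple.

In (3), $N$ is non-amenable by (F1), and so has a finitely generated non-amenable subgroup. Since $H$ contains a conjugate of this subgroup, $H$ is non-amenable and hence C*-simple.

In both cases, Theorem~\ref{thmA}(3) gives $A=\Cr(N)$.
\end{proof}

\end{document}
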